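\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}

\newcommand{\N}{\mathbb N}
\newcommand{\ns}[1]{{}^\ast{#1}}
\newcommand{\aN}{\ns\N}
\newcommand{\Ca}{2^{\N}}
\newcommand{\cont}{\mathfrak c}
\newcommand{\mm}{\mathfrak m}
\newcommand{\MM}{\mathfrak M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cB}{\mathcal B}
\newcommand{\Ex}{\mathbb E}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\res}{{\restriction}}
\newcommand{\lcd}{\le_{\mathrm{CD}}}
\newcommand{\scd}{<_{\mathrm{CD}}}
\newcommand{\ecd}{\equiv_{\mathrm{CD}}}
\newcommand{\Sat}{\textsf{Saturation}}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\Med}{Med}
\DeclareMathOperator{\Prob}{Prob}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}

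\title{Measurable maps and singular cardinalities\\ over hyperfinite sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
After $\aleph_2$ random reals are added to a model of the continuum
hypothesis (CH), there is a nonprincipal ultrafilter on $\N$ whose
ultrapower has two properties: every Loeb measurable map from a
hyperfinite set to $\aN$ is almost everywhere internal, and every
Borel-measurable map has a Borel graph. In this ultrapower the uniform
Loeb space on an infinite hyperfinite set never has an ergodic
automorphism. Under CH it always has one, so the problem of Henson and
Ross on ergodic bijections is, for ultrapowers over $\N$, independent of
ZFC. In the same ultrapower the Loeb spaces on $c$ and $d$ points are
isomorphic only if $c/d\simeq1$, and Borel-measurable reducibility of
equivalence relations coincides with Borel reducibility. We also solve,
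in ZFC, the two problems of Kanovei and Reeken on singular countably
determined cardinalities: such cardinalities exist, there are $2^\cont$
pairwise incomparable ones, and their order has a standard description
in terms of joinings.
\end{abstract}

A map between Polish spaces is Borel-measurable exactly when its graph is
Borel, and a Lebesgue measurable map is Borel off a null set. In
descriptive set theory over hyperfinite sets (Keisler, Kunen, Miller and
Leth \cite{kkml}) these notions can be far apart. A map with a Borel
graph is pieced together from countably many internal maps. It therefore
obeys finite combinatorics: a bijection of this kind preserves the number
of points up to a factor infinitely close to $1$, and it is never ergodic
\cite{kkml,hr}. A map which is only measurable is under no visible
constraint of this sort. Henson and Ross \cite[2.3]{hr} asked whether a
hyperfinite Loeb space admits an ergodic bijection. Kanovei and Reeken
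repeat the question at the end of their study of Borel reducibility in
$\aN$ \cite[\S14]{kr}. They also propose reducibility by Borel-measurable
maps as a way to free their theory from its dependence on the size of the
domain.

In sufficiently saturated universes measurable maps are indeed plentiful.
Ross \cite{ross} showed that every automorphism of the Loeb measure
algebra is then induced by a point map, and Jin \cite{jin} derived this
from a special model axiom. Maharam's theorem provides ergodic
automorphisms of the algebra, so such universes contain ergodic
bijections. This leaves open what happens under countable saturation
alone, the standing hypothesis of the subject, and in particular in
ultrapowers over $\N$.

We prove (Theorem~\ref{main}) that in the random real model there is an
ultrapower over $\N$ which has \textbf{only the obvious measurable maps}.
Every Loeb measurable map from a hyperfinite set to $\aN$ is almost
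everywhere internal, and every Borel-measurable map has a Borel graph. No
definability of the maps is assumed. Consequently there are no ergodic
automorphisms, a Loeb space remembers its number of points up to a factor
infinitely close to $1$, and the two notions of reducibility coincide
(Corollary~\ref{cor}). Under CH every nonprincipal ultrapower over $\N$
has ergodic automorphisms (Proposition~\ref{ch}). For these universes,
then, the \textbf{Henson--Ross problem is independent of ZFC}.

The closest earlier results are Shelah's ``Vive la diff\'erence''
theorems, which give, consistently, ultrafilters for which isomorphisms
between certain ultraproducts are internal; see \cite{sh}, and De Bondt
and Thom \cite{dt} for a recent application to metric ultraproducts of
symmetric groups. Those theorems concern isomorphisms of structures. The
corresponding statement for Loeb measure algebras is false, by Maharam's
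theorem, so any rigidity here has to come from the points. But a
measurable map respects each internal set only outside a null set, and
these null sets may cover the whole space. Jin and Shelah \cite{js} had
already found that a related property, compactness of Loeb spaces, is
sensitive to adding Cohen or random reals.

Our method is to put a \textbf{measure on the graph} of an arbitrary
external function. We build an ultrafilter for which such a measure can
always be taken to be an average, by a medial mean, of countably many
internal measures (Theorem~\ref{graph}). This is a nonstandard form of
Carlson's measure extension theorem \cite{car}. We apply it to the
function which sends a set $a\subseteq\N$ to a code for $f^{-1}(\ns a)$.
The value $f(x)$ can then be recovered by an internal majority vote over
a random $a$.

Finally, Section~\ref{sing} deals with the other natural enlargement of
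the class of Borel maps, the countably determined (CD) maps. The
classification of CD cardinalities in \cite{kr} leaves open whether there
are \textbf{singular} ones, strictly between $c/\N$ and $c\N$, and how
they could be compared in standard terms. Theorem~\ref{singular} answers
both questions, in ZFC and in every countably saturated universe. That
section uses no forcing.

\section{Notation}

We identify $\Ca$ with the power set of $\N$ and write $\lambda$ for the
coin-tossing measure on it. The image of $X$ under $f$ is $f[X]$. The
space of Borel probability measures on a Polish space $P$ is $\Prob(P)$.

\head{Nonstandard setup.}
All nonstandard universes are countably saturated; we refer to this as
\Sat. In the ultrapower by an ultrafilter $U$ on $\N$, the element
represented by a sequence $(x_n)$ is $[x_n]_U$. A number $c\in\aN$ also
denotes the set $[0,c)$. The standard part of $r$ is $\st r$, with
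$\st r=\infty$ for positive infinite $r$. Points of $\ns(\Ca)$ are
internal subsets of $\aN$.

\head{Borel and countably determined sets.}
Given a countable family $\cB$ of internal subsets of an internal set,
let $\tau_\cB(x)\in2^\cB$ record which members of $\cB$ contain $x$. The
range of $\tau_\cB$ is closed by \Sat. The sets $\tau_\cB^{-1}(C)$ are
called \emph{countably determined} (CD), and \emph{Borel} if $C$ can be
taken Borel. The image under $\tau_\cB$ of any Borel set is analytic:
write that set as $\tau_{\cB'}^{-1}(C)$ with $\cB'\supseteq\cB$, and
project the intersection of $C$ with the range of $\tau_{\cB'}$.

A map is \emph{Borel}, or \emph{CD}, if its graph is. It is
\emph{Borel-measurable} if preimages of internal sets are Borel. Borel
maps have Borel domains \cite[2.10]{kkml}, and hence are Borel-measurable.
We write $X\lcd Y$ if there is a CD injection $X\to Y$; the relations
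$\ecd$ and $\scd$ are derived as usual. The equivalence relation
$|x-y|\in\N$ on $\aN$ is denoted by $\mathsf M_\N$.

\head{Loeb measures.}
By \Sat, a real-valued finitely additive probability measure $\nu$ on an
algebra of internal sets extends to a complete countably additive measure
$L(\nu)$. For an internal probability measure $w$ we write $L(w)$ instead
of $L(\st w)$. A map is \emph{Loeb measurable} if preimages of internal
sets are $L(w)$-measurable. The Loeb space on $c$ always refers to the
uniform measure. A bijection $f$ of $c$ is \emph{ergodic} if every
measurable $X$ with $X\sd f[X]$ null has measure $0$ or $1$.\footnote{As
usual in ergodic theory, the question concerns measurable bijections. In
an ultrapower over $\N$, a recursion of length $\cont$ gives a bijection
$f$ with $f[A]\cap B\ne\emptyset$ for all infinite internal
$A,B\subseteq c$. It satisfies the definition for trivial reasons.}

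\head{Random reals.}
The ground model $V$ satisfies CH. Let $T_\alpha=[0,1]^\alpha$ and
$T=T_{\omega_2}$, with the product Lebesgue measure $\mu$. A \emph{Baire}
map from $T_\alpha$ to a Polish space is a Borel function of countably
many coordinates; we also regard it as a map on $T$. We force with the
Baire subsets of $T$ of positive measure, and $G$ is the generic point.
If $P$ is a Polish space coded in $V$, every name for a point of $P$ is
forced to equal $\varphi(G)$ for some Baire $\varphi:T\to P$ in $V$. If
$\varphi$ is bounded and real-valued, the \emph{expectation} of the name
is $\Ex[\varphi(G)]=\int\varphi\,d\mu$. Borel sets and functions of $V$
are reinterpreted in $V[G]$ by their codes.

\section{Measurable maps}

\begin{theorem}\label{main}
Let $V[G]$ be obtained by adding $\aleph_2$ random reals to a model of
CH. In $V[G]$ there is a nonprincipal ultrafilter $U$ on $\N$ whose
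ultrapower has the following properties.
\begin{enumerate}
\item Let $w$ be an internal probability measure on a hyperfinite set
$\Omega\subseteq\aN$. Every Loeb measurable map $f:\Omega\to\aN$ agrees
almost everywhere with an internal map. It is enough that $f^{-1}(\ns a)$
be measurable for every $a\subseteq\N$.
\item Every Borel-measurable map from a Borel set $X\subseteq\aN$ to
$\aN$ has a Borel graph.
\end{enumerate}
\end{theorem}

The proof occupies Sections \ref{med}--\ref{bor}. We first record the
consequences.

\begin{corollary}\label{cor}
In this ultrapower the following hold for all infinite $c,d\in\aN$.
\begin{enumerate}
\item Every Loeb measurable bijection of $c$ agrees almost everywhere
with an internal permutation, and is not ergodic.
\item There is a measure preserving map from $c$ to $d$ iff
$\st(c/d)\in\{1,2,\dots,\infty\}$. The two Loeb spaces are isomorphic
modulo null sets iff $c/d\simeq1$.
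\item Borel-measurable reducibility and Borel reducibility coincide for
Borel equivalence relations on subsets of $\aN$. The relation
$\mathsf M_\N\res c$ is not reducible to equality on $\aN$ even by a Loeb
measurable map.
\end{enumerate}
\end{corollary}

For example, there is no measure preserving map in either direction
between the Loeb spaces on $2c$ and $3c$, although their measure algebras
are isomorphic.

\begin{proof}
(i) Let $f$ be the bijection and let $g:c\to c$ be internal with $f=g$
almost everywhere. Since $g$ is injective on internal sets of measure
arbitrarily close to $1$, its range is conull. Changing $g$ on an
internal null set, we may assume it is a permutation. Let $Z$ be the
conull set where $f=g$. Then $f[Z]=g[Z]$ is conull and $f[c\setminus Z]$
is its complement, so $f[X]\sd g[X]$ is null for every $X$. List the
cycles of $g$ one after another, each in cyclic order, and let $X$
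consist of the first $\lfloor c/2\rfloor$ points. Then $X\sd g[X]$ has at
most two elements.

(ii) A measure preserving map can be taken to be internal. Let $s(y)$ be
the size of its fibre over $y$. Applying preservation of measure to
$\{y:s(y)>c/d\}$ gives $\sum_{y<d}|s(y)/c-1/d|\simeq0$. Hence
$s(y)d/c\simeq1$ for some $y$, and $\st(c/d)$ is a positive integer or
$\infty$. Conversely, in these cases the remainder modulo $d$ preserves
measure. The second assertion follows by symmetry.

(iii) The first assertion is Theorem~\ref{main}(ii). A Loeb measurable
reduction would be internal on an internal set $D\subseteq c$ of positive
measure, so $\mathsf M_\N\res D$ would be internal. By \Sat, the finite
distances between points of $D$ would be bounded by some $k\in\N$. Every
interval of finite length would contain at most $k+1$ points of $D$, and
$D$ would be null.
\end{proof}

\section{Medial means}\label{med}

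A \emph{mean} is a positive linear functional $\mm$ on the bounded real
sequences with $\mm(1)=1$. We write $\mm_k\,r_k$ for its value at
$(r_k)_{k\in\N}$. A mean is \emph{medial} if, for every uniformly bounded
sequence of measurable functions $\varphi_k$ on a complete probability
space, the function $z\mapsto\mm_k\,\varphi_k(z)$ is measurable and
\[
\int\mm_k\,\varphi_k=\mm_k\int\varphi_k .
\]
Mokobodzki proved that CH implies the existence of a medial mean which
vanishes on finitely supported sequences \cite{mey}. Fix such a mean
$\Med$ in $V$.

Fix also a pairing bijection $\langle\cdot,\cdot\rangle$ on $\N$. If the
means $\mm^j$ are medial, then so is
\begin{equation}\label{comp}
(r_k)\longmapsto\Med_j\,\mm^j_k\,r_{\langle j,k\rangle},
\end{equation}
by two applications of the definition. In $V$, let $\MM$ be the least
family which contains the evaluations at points of $\N$ and is closed
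under \eqref{comp}. It consists of medial means, and
$|\MM|\le\cont=\aleph_1$.

We extend a medial mean $\mm\in V$ to $V[G]$. A bounded real sequence in
$V[G]$ has the form $(\varphi_k(G))$, where the Baire functions
$\varphi_k$ are uniformly bounded. Choose a Baire function $\psi$ equal
almost everywhere to $\mm_k\,\varphi_k$, and put
$\bar\mm_k\,\varphi_k(G)=\psi(G)$. Two representations of the same
sequence agree on a Baire set containing $G$, so $\bar\mm$ is well
defined. It is a mean, and for uniformly bounded names $r_k$ we have
\begin{equation}\label{exch}
\Ex[\bar\mm_k\,r_k]=\mm_k\,\Ex[r_k].
\end{equation}
The next lemma is an instance of the reinterpretation of universally
measurable sets in random extensions; compare \cite{lns}.

\begin{lemma}\label{ext}
The mean $\bar\mm$ is medial in $V[G]$.
\end{lemma}

\begin{proof}
Passing to the joint distribution of the given functions, it suffices to
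consider the coordinate functions $z_k$ on $[0,1]^\N$ and a Borel
probability measure $\rho\in V[G]$ on this space. Write $\rho=R(G)$ with
$R$ Baire. In $V$, put $\rho_0=\int R(g)\,d\mu(g)$. Choose a bounded
Borel function $h$ and a $\rho_0$-conull Borel set $D$ such that $\mm=h$
on $D$. For almost all $g$,
\[
R(g)(D)=1\qquad\text{and}\qquad
\int h\,dR(g)=\mm_k\int z_k\,dR(g).
\]
Hence $\rho(D)=1$ and $\int h\,d\rho=\bar\mm_k\int z_k\,d\rho$ in $V[G]$.
Finally, $\bar\mm=h$ on $D$ in $V[G]$. Indeed, any point of $D$ is $Z(G)$
for a Baire map $Z$, and $\mm(Z(g))=h(Z(g))$ on the Baire set
$Z^{-1}(D)$, which contains $G$.
\end{proof}

\section{The ultrafilter}\label{ult}

We work in $V$. The starting point is Solovay's way of extending a
finitely additive measure on $\N$ to a random extension by averaging over
names \cite{sol}. Here each new random real will also be used to decide
whether one earlier set belongs to the ultrafilter.

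Let $\cS_\alpha$ be the space of uniformly bounded sequences
$Y=(Y_n)_{n\in\N}$ of real Baire functions on $T_\alpha$, with pointwise
operations. A bounded Baire function is identified with the corresponding
constant sequence. A \emph{set sequence} is one with values in $\{0,1\}$.
By CH there are $\aleph_2$ set sequences in $\cS_{\omega_2}$. List them
as $X^\alpha$, $\alpha<\omega_2$, so that $X^\alpha\in\cS_\alpha$ for all
$\alpha$, and $X^\alpha=0$ for limit $\alpha$.

We define positive linear functionals $m_\alpha$ on $\cS_\alpha$, for
$\alpha\le\omega_2$, each extending the earlier ones, such that
\begin{equation}\label{const}
m_\alpha(h)=\int h\,d\mu
\quad\text{for every bounded Baire function $h$ on $T_\alpha$.}
\end{equation}
Put $m_0=\Med$.

\head{Successor step.}
Write $X=X^\alpha$. The set function $D\mapsto m_\alpha(1_DX)$ is
finitely additive and dominated by $\mu$. It is therefore countably
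additive, and there is a Baire function $p=p_\alpha:T_\alpha\to[0,1]$
with
\begin{equation}\label{dens}
m_\alpha(hX)=\int hp\,d\mu\quad\text{for all bounded Baire $h$ on $T_\alpha$.}
\end{equation}
For limit $\alpha$ take $p=0$. For $g\in T_\alpha$, let $K^\alpha_n(g)$
be the uniform distribution on $[0,p(g)]$ if $X_n(g)=1$, and on
$[p(g),1]$ if $X_n(g)=0$. If the interval in question has length zero,
use the uniform distribution on $[0,1]$. For $Y\in\cS_{\alpha+1}$ put
\[
(K^\alpha Y)_n(g)=\int Y_n(g,u)\,dK^\alpha_n(g)(u),\qquad
m_{\alpha+1}(Y)=m_\alpha(K^\alpha Y).
\]
This extends $m_\alpha$. If $h$ is a bounded Baire function on
$T_{\alpha+1}$, then $K^\alpha h=Xh_1+(1-X)h_0$, where $h_1$ and $h_0$
are the averages of $h$ with respect to the two distributions. Since
$ph_1+(1-p)h_0=\int_0^1h(\cdot,u)\,du$, equation \eqref{dens} gives
\eqref{const} for $\alpha+1$.

Let $e$ be the indicator of $\{(g,u):u<p(g)\}$. Then
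\[
K^\alpha|X-e|\le X\,1_{\{p=0\}}+(1-X)\,1_{\{p=1\}},
\]
and so, by \eqref{const} and \eqref{dens},
\begin{equation}\label{dec}
m_{\alpha+1}(|X-e|)=0.
\end{equation}

\head{Limit step.}
If $\delta$ has uncountable cofinality, then
$\cS_\delta=\bigcup_{\alpha<\delta}\cS_\alpha$ and we take the union. If
$\delta$ has cofinality $\omega$, fix an increasing sequence $(\alpha_j)$
cofinal in $\delta$ and put
\begin{equation}\label{lim}
m_\delta(Y)=\Med_j\,m_{\alpha_j}(E_{\alpha_j}Y),
\end{equation}
where $E_\alpha$ integrates out all coordinates $\ge\alpha$ with respect
to Lebesgue measure. This extends the earlier functionals and satisfies
\eqref{const}.

\medskip
Let $m=m_{\omega_2}$. By \eqref{dec}, every set sequence $X$ has a Baire
indicator function $e_X$ with $m(|X-e_X|)=0$. By \eqref{const}, $e_X$ is
unique up to a null set. In $V[G]$ define
\[
U=\bigl\{\{n:X_n(G)=1\}\ :\ X\text{ is a set sequence and }e_X(G)=1\bigr\}.
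\]

\begin{lemma}\label{U}
It is forced that $U$ is a nonprincipal ultrafilter on $\N$. For every
$Y\in\cS_{\omega_2}$,
\[
m(Y)=\Ex\bigl[\,\lim_{n\to U}Y_n(G)\bigr].
\]
\end{lemma}

\begin{proof}
By uniqueness, $X\mapsto e_X$ is a Boolean homomorphism into the measure
algebra, and it fixes constant sequences. Suppose that
$X_n(G)=X'_n(G)$ for all $n$. Let $h$ be the indicator of the Baire set
on which $X_n=X'_n$ for all $n$. Then $h(G)=1$ and $hX=hX'$, so
$he_X=he_{X'}$ almost everywhere and $e_X(G)=e_{X'}(G)$. Every subset of
$\N$ in $V[G]$ is represented by a set sequence, so $U$ is an
ultrafilter. It is nonprincipal because $m_0$ vanishes on finite sets.

The formula holds for set sequences by the definition of $U$. Both sides
are linear and continuous in the supremum norm, so it holds for all $Y$.
\end{proof}

What we need beyond this is that the coordinates above $\beta$ depend on
those below $\beta$ through only countably many sequences of kernels.

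\begin{lemma}\label{ker}
Let $\beta<\delta\le\omega_2$, where $\beta$ is a limit ordinal, and let
$J\subseteq[\beta,\delta)$ be countable with $\beta\in J$. There are
$\mm\in\MM$ and Baire maps $L^k_n:T_\beta\to\Prob([0,1]^J)$, for
$k,n\in\N$, such that:
\begin{enumerate}
\item the coordinate $\beta$ is uniformly distributed under each $L^k_n(g)$;
\item if $Y\in\cS_\delta$ depends only on coordinates in $\beta\cup J$, then
\[
m(Y)=\mm_k\,m(L^kY),\quad\text{where}\quad
(L^kY)_n(g)=\int Y_n(g,v)\,dL^k_n(g)(v).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $\beta$ and argue by induction on $\delta$, for all $J$ at once. If
$\delta=\beta+1$, take $L^k_n=K^\beta_n$, which is Lebesgue measure, and
any $\mm\in\MM$.

Let $\delta=\alpha+1$ with $\alpha>\beta$. Choose a countable set
$J'\subseteq[\beta,\alpha)$ which contains $J\cap\alpha$ and is such that
$X^\alpha$ and $p_\alpha$ depend only on $\beta\cup J'$. For $Y$ as in
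(ii), the sequence $K^\alpha Y$ depends only on $\beta\cup J'$, and
$m(Y)=m(K^\alpha Y)$. Take the mean and the kernels given by the
induction hypothesis for $\alpha$ and $J'$. Keep the mean. To obtain the
new $L^k_n(g)$, draw $v$ from the old one, draw the coordinate $\alpha$
from $K^\alpha_n(g,v)$, and retain the coordinates in $J$.

Let $\delta$ have cofinality $\omega$. In \eqref{lim} the finitely many
$j$ with $\alpha_j\le\beta$ do not matter; for them use Lebesgue kernels
and any $\mm^j\in\MM$. For every other $j$, the induction hypothesis for
$\alpha_j$ and $J\cap\alpha_j$ gives a mean $\mm^j$ and kernels
$L^{j,k}_n$, which apply to $E_{\alpha_j}Y$. Let
$L_n^{\langle j,k\rangle}(g)$ be the product of $L^{j,k}_n(g)$ with
Lebesgue measure on the coordinates in $J\setminus\alpha_j$. Then
\eqref{lim} gives (ii) for the mean \eqref{comp}.

If $\delta$ has uncountable cofinality, then $J$ is bounded in $\delta$
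and the induction hypothesis applies directly.
\end{proof}

\section{Measures on graphs}\label{gr}

From now until the end of Section~\ref{bor}, the nonstandard universe is
the ultrapower by $U$, formed in $V[G]$. Let $P$ be a finite or countable
power of $\Ca$. The \emph{$\ast$-clopen} subsets of $\ns(\Ca\times P)$
are the ultraproducts of clopen subsets of $\Ca\times P$. They form an
algebra of internal sets.

\begin{theorem}\label{graph}
Let $F:\Ca\to\ns P$ be any map in $V[G]$. There are internal probability
measures $\nu_k$, $k\in\N$, on $\ns(\Ca\times P)$, each with first
marginal $\ns\lambda$, and a medial mean $\bar\mm$, with the following
property. If
\[
\nu(\Theta)=\bar\mm_k\,\st\nu_k(\Theta)\quad\text{for $\ast$-clopen }\Theta,
\]
then the set $\Gamma=\{(\ns a,F(a)):a\in\Ca\}$ has outer measure $1$ with
respect to $L(\nu)$.
\end{theorem}

Thus every $L(\nu)$-measurable set disjoint from $\Gamma$ is null. For
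maps with standard values, the theorem gives back Carlson's result
\cite{car} that in the random model Lebesgue measure extends to any
countably many new sets.

\begin{proof}
Work in $V$ with a name $\dot F$ which is forced to be such a map. Let
$a(u)\in\Ca$ be the binary expansion of $u\in[0,1]$. For each
$\beta<\omega_2$ of cofinality $\omega_1$, choose Baire maps
$Z^\beta_n:T\to P$ such that
\[
\dot F\bigl(a(G(\beta))\bigr)=[Z^\beta_n(G)]_U
\]
is forced. Choose a countable $J\subseteq[\beta,\omega_2)$ with
$\beta\in J$ such that these maps depend only on $\beta\cup J$.
Lemma~\ref{ker} gives a mean $\mm^\beta\in\MM$ and kernels $L^k_n$. For
$g\in T_\beta$, let $\nu^\beta_{k,n}(g)$ be the distribution of
\[
\bigl(a(v(\beta)),\,Z^\beta_n(g,v)\bigr),\qquad
v\text{ drawn from }L^k_n(g).
\]
These are Baire maps from $T_\beta$ to $\Prob(\Ca\times P)$, and all
their values have first marginal $\lambda$.

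Together, the maps $\nu^\beta_{k,n}$ depend on a countable, hence
bounded, subset of $\beta$. By Fodor's lemma one bound serves for
stationarily many $\beta$. By CH there are only $\aleph_1$ double
sequences of Baire maps which depend on coordinates below that bound, and
$|\MM|\le\aleph_1$. So there is an unbounded set $S\subseteq\omega_2$ on
which $\mm^\beta=\mm$ and $\nu^\beta_{k,n}=\nu_{k,n}$ do not depend on
$\beta$. In $V[G]$ put $\nu_k=[\nu_{k,n}(G)]_U$, and let $\bar\mm$ be the
extension of $\mm$. It is medial by Lemma~\ref{ext}.

We must show that $\sup_j\nu(\Theta_j)=1$ whenever
$\Theta_0\subseteq\Theta_1\subseteq\dots$ are $\ast$-clopen sets covering
$\Gamma$. Write $\Theta_j=[\Theta_{j,n}(G)]_U$, where the $\Theta_{j,n}$
are Baire maps from $T$ to the countable set of clopen sets. Let $b$ be a
condition forcing that the $\Theta_j$ increase and cover $\Gamma$. Choose
$\beta\in S$ so large that $b$ and all the $\Theta_{j,n}$ depend only on
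coordinates below $\beta$. Let $Y^j_n$ be the indicator of
\[
\bigl\{g\in b:\bigl(a(g(\beta)),Z^\beta_n(g)\bigr)\in\Theta_{j,n}(g)\bigr\}.
\]
The condition $b$ forces that the point of $\Gamma$ over $a(G(\beta))$
lies in $\Theta_j$ for all large $j$. By Lemma~\ref{U} and monotone
convergence, $m(Y^j)\to\mu(b)$. On the other hand, Lemma~\ref{ker},
Lemma~\ref{U} and \eqref{exch}, in this order, give
\begin{align*}
m(Y^j)&=\mm_k\,m\Bigl(\bigl(1_b\cdot\nu_{k,n}(\Theta_{j,n})\bigr)_{n\in\N}\Bigr)\\
&=\mm_k\,\Ex\bigl[1_b(G)\,\st\nu_k(\Theta_j)\bigr]
=\Ex\bigl[1_b(G)\,\nu(\Theta_j)\bigr].
\end{align*}
Hence $b$ forces that $\sup_j\nu(\Theta_j)=1$.
\end{proof}

Forcing will not be used again. For $y\in\aN$, let $H_y$ be the
$\ast$-clopen set $\{(a,z):y\in a\}$. The following lemma is the majority
vote mentioned in the introduction.

\begin{lemma}\label{vote}
Let $\nu$ be as in Theorem~\ref{graph}, and let $(D_x)_{x\in\aN}$ be an
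internal family of $\ast$-clopen sets. For each $x$ there is at most one
$y$ with $\nu(D_x\sd H_y)<\frac14$. There are internal maps
$g_k:\aN\to\aN$, $k\in\N$, such that this $y$, if it exists, is one of
the values $g_k(x)$.
\end{lemma}

\begin{proof}
The first marginal of $\nu_k$ is $\ns\lambda$, so for $y\ne y'$ the set
$H_y\sd H_{y'}$ has measure $\frac12$ under every $\nu_k$ and under
$\nu$. The triangle inequality gives uniqueness, both for $\nu$ and for
each $\nu_k$. Let $g_k(x)$ be the unique $y$ with
$\nu_k(D_x\sd H_y)<\frac14$, or $0$ if there is none. A mean of a
sequence is at least its infimum, so $\nu(D_x\sd H_y)<\frac14$ implies
$y=g_k(x)$ for some $k$.
\end{proof}

\section{Loeb measurable maps}\label{loeb}

\begin{proof}[Proof of Theorem~\ref{main}(i)]
Fix a standard $\varepsilon>0$. For each $a\subseteq\N$ choose internal
sets $B_a,N_a\subseteq\Omega$ with
\[
f^{-1}(\ns a)\sd B_a\subseteq N_a,\qquad w(N_a)<\varepsilon.
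\]
Apply Theorem~\ref{graph} to $F(a)=(B_a,N_a)$, with $P=\Ca\times\Ca$.
Consider the $\ast$-clopen sets
\[
D_x=\{(a,B,N):x\in B\},\qquad Q_x=\{(a,B,N):x\in N\}.
\]
For $x\in\Omega$ the set $(D_x\sd H_{f(x)})\setminus Q_x$ is disjoint
from $\Gamma$. Therefore
\begin{equation}\label{err}
\nu(D_x\sd H_{f(x)})\le\nu(Q_x)\quad\text{for every }x\in\Omega.
\end{equation}

The set $\Theta=\{(a,B,N):w(N\cap\Omega)\ge\varepsilon\}$ is
$\ast$-clopen, as $\Omega$ is hyperfinite. It is also disjoint from
$\Gamma$, so $\nu(\Theta)=0$. For each $k$, changing the order of
summation gives
\[
\sum_{x\in\Omega}w(\{x\})\,\nu_k(Q_x)\le\varepsilon+\nu_k(\Theta).
\]
Since $\bar\mm$ is medial, the function $x\mapsto\nu(Q_x)$ is Loeb
measurable, and its integral is at most
$\varepsilon+\nu(\Theta)=\varepsilon$. Hence
$W=\{x\in\Omega:\nu(Q_x)<\frac14\}$ is measurable and has measure at
least $1-4\varepsilon$.

Let the maps $g_k$ be given by Lemma~\ref{vote}, and put
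\[
W_k=\{x\in W:\nu(D_x\sd H_{g_k(x)})<\tfrac14\}.
\]
These sets are measurable, again because $\bar\mm$ is medial. By
\eqref{err} and Lemma~\ref{vote}, they cover $W$, and $f=g_k$ on $W_k$.

Letting $\varepsilon\to0$, we cover almost all of $\Omega$ by countably
many measurable sets, on each of which $f$ agrees with an internal map.
By inner regularity these sets can be taken to be internal and pairwise
disjoint. By \Sat, a single internal map agrees with $f$ on all of them.
\end{proof}

\section{Borel-measurable maps}\label{bor}

To prove Theorem~\ref{main}(ii), extend the given map by $0$, so that
$f:\aN\to\aN$ is Borel-measurable. We first show that $f$ is countably
determined, and then that it is Borel.

\begin{lemma}\label{cd}
There are internal maps $g_j:\aN\to\aN$, $j\in\N$, such that the sets
$Z_j=\{x:f(x)=g_j(x)\}$ are CD and cover $\aN$.
\end{lemma}

\begin{proof}
Fix a universal analytic subset of $\Ca\times\Ca$, and regard it as a set
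$A\subseteq\Ca$ by interleaving the coordinates. Every Borel subset of
$\aN$ has the form $\{x:h(x)\res\N\in A\}$ for an internal
$h:\aN\to\ns(\Ca)$. Indeed, write it as $\tau_\cB^{-1}(C)$, interleave a
code for $C$ with the bits of $\tau_\cB(x)$, and use \Sat. Let $F(a)$ be
such an $h$ for the set $f^{-1}(\ns a)$, and apply Theorem~\ref{graph}
with $P=(\Ca)^\N$.

Analytic sets are universally measurable, so the set
$R_x=\{(a,h):h(x)\res\N\in A\}$ is $L(\nu)$-measurable. The set
$R_x\sd H_{f(x)}$ is disjoint from $\Gamma$, and hence null. As distinct
sets $H_y$ are at distance $\frac12$, we obtain
\begin{equation}\label{val}
f(x)=y\iff L(\nu)(R_x\sd H_y)=0.
\end{equation}
For a clopen $C\subseteq\Ca$, put $D^C_x=\{(a,h):h(x)\in\ns C\}$. For
each $x$ we can approximate $A$ by a clopen set $C$, with respect to the
distribution of $h(x)\res\N$, so that $L(\nu)(R_x\sd D^C_x)<\frac14$.
Apply Lemma~\ref{vote} to each of the countably many families $(D^C_x)$.
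We get internal maps $g_j$ such that the sets $Z_j$ cover $\aN$.

By \eqref{val}, membership of $x$ in $Z_j$ depends only on the joint
distribution of $h(x)\res\N$ and the event $H_{g_j(x)}$ under $L(\nu)$.
That distribution is determined by the numbers $\st\nu_k(D^C_x)$ and
$\st\nu_k(D^C_x\cap H_{g_j(x)})$. These are the standard parts of
countably many internal functions of $x$, so $Z_j$ is CD.
\end{proof}

Fix a countable algebra $\cB$ of internal subsets of $\aN$ such that
every $Z_j$ is a union of fibres of $\tau=\tau_\cB$. For $B\in\cB$ and
finite $u\subseteq\N$, say that a set $Y$ \emph{blocks} $(B,u)$ if it
meets $\{g_i(x):i\in u\}$ for every $x\in B$. Call $(B,u)$ \emph{free} if
no finite set blocks it. Enlarging $\cB$ in $\omega$ steps, we may assume
that for some countable $Q\subseteq\aN$:
\begin{itemize}
\item $\cB$ contains the sets $\{x:g_i(x)=g_j(x)\}$ and $\{x:g_i(x)=y\}$,
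for $i,j\in\N$ and $y\in Q$;
\item every pair which is not free is blocked by a finite subset of $Q$.
\end{itemize}

\begin{lemma}\label{sep}
There are internal sets $A_l\subseteq\aN$, $l\in\N$, such that the Borel
set
\[
\Sigma=\{x:\text{any two distinct values }g_i(x),g_j(x)
\text{ are separated by some }A_l\}
\]
meets every nonempty fibre of $\tau$.
\end{lemma}

\begin{proof}
List the free pairs as $(B_s,u_s)$, $s\in\N$. Choose $x_s\in B_s$
recursively so that the finite sets $Y_s=\{g_i(x_s):i\in u_s\}$ are
pairwise disjoint. For $y\in Y_s$, let $\gamma(y)$ be the least $j\in\N$
with $g_j(x_s)=y$. Extend $\gamma$ to an internal map on $\aN$. Let the
$A_l$ be the sets $\gamma^{-1}(j)$, $j\in\N$, together with the
singletons of points of $Q$.

Given $x$, put $I=\{i:g_i(x)\notin Q\}$, and let $j(i)$ be the least $j$
with $g_j(x)=g_i(x)$. If $x\in B\in\cB$ and $u\subseteq I$ is finite,
then no subset of $Q$ blocks $(B,u)$. So $(B,u)=(B_s,u_s)$ for some $s$.
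If $B$ is small enough to decide all equations $g_j=g_i$ with
$j\le i\in u$, then $\gamma(g_i(x_s))=j(i)$ for all $i\in u$. By \Sat\
there is $x'$ with
\[
\tau(x')=\tau(x)\qquad\text{and}\qquad
\gamma(g_i(x'))=j(i)\text{ for all }i\in I.
\]
Suppose that $g_i(x')\ne g_{i'}(x')$. If one of these values is in $Q$, a
singleton separates them. Otherwise $i,i'\in I$ and $j(i)\ne j(i')$,
because $\tau(x')=\tau(x)$, and $\gamma^{-1}(j(i))$ separates them. Thus
$x'\in\Sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(ii)]
Since $f(x)$ is always one of the values $g_i(x)$, for $x\in\Sigma$ we
have
\[
x\in Z_j\iff\forall l\ \bigl(f(x)\in A_l\leftrightarrow g_j(x)\in A_l\bigr).
\]
As $f$ is Borel-measurable, the sets $\Sigma\cap Z_j$ and
$\Sigma\setminus Z_j$ are Borel. By Lemma~\ref{sep}, their images under
$\tau$ are $\tau[Z_j]$ and $\tau[\aN\setminus Z_j]$. These images are
therefore disjoint analytic sets. By Lusin's separation theorem
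\cite[14.7]{kec} a Borel set $C$ separates them, and $Z_j=\tau^{-1}(C)$
is Borel. The graph of $f$ is the union of the graphs of the maps
$g_j\res Z_j$, so it is Borel.
\end{proof}

\section{Ultrapowers under the continuum hypothesis}

The next proposition is the other half of the independence result. Part
(i) is essentially due to Ross \cite{ross}; we include the short proof.

\begin{proposition}\label{ch}
Assume CH. In the ultrapower by any nonprincipal ultrafilter on $\N$:
\begin{enumerate}
\item every infinite $c$ has an ergodic measure preserving bijection
under which images and preimages of internal sets are internal;
\item $\mathsf M_\N$ is reducible to equality on $\aN$ by a
Borel-measurable map.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) There are $\aleph_1$ internal subsets of $c$, and every infinite one
carries $\aleph_1$ independent subsets of relative measure $\frac12$
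\cite[Fact~3]{js}. By Maharam's theorem \cite{mah}, the Loeb algebra is
isomorphic to the measure algebra of $2^{\mathbb Z\times\omega_1}$. The
shift gives an ergodic automorphism $\Phi$ of it.

Consider isomorphisms $\pi$ between countable algebras of internal
subsets of $c$ which lift $\Phi$ and preserve size, counted in
$\N\cup\{\infty\}$. Any internal $A$ can be added to the domain of such a
$\pi$, and symmetrically to its range. By \Sat\ it suffices to check this
for a finite algebra. There we adjust a representative of $\Phi(A)$ by a
null set inside each atom $\pi(D)$, so that the two parts of $\pi(D)$
have the sizes of $D\cap A$ and $D\setminus A$. A back-and-forth
construction of length $\omega_1$ now lifts $\Phi$ to an automorphism of
the algebra of all internal subsets of $c$. Its action on singletons is
the required bijection.

(ii) Let $\{A_\alpha:\alpha<\omega_1\}$ be a nonprincipal ultrafilter in
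the algebra of internal subsets of $\aN$. By \Sat, choose distinct points
$y_\alpha\in\bigcap_{\xi\le\alpha}A_\xi$. Send the $\aleph_1$ classes of
$\mathsf M_\N$ to distinct points $y_\alpha$. The preimage of any
internal set is countable or co-countable, and hence Borel.
\end{proof}

\begin{corollary}
If ZFC is consistent, then it does not decide whether, in every
nonprincipal ultrapower over $\N$, the Loeb space on every infinite $c$
has an ergodic automorphism. The same holds with ``some infinite $c$'' in
place of ``every infinite $c$''.\qed
\end{corollary}

\section{Singular CD cardinalities}\label{sing}

In this section we work in ZFC, in any countably saturated universe.
Kanovei and Reeken \cite[\S\S4--5]{kr} show that an infinite CD set
$X\subseteq\aN$ is either $\ecd$-equivalent to an additive cut, or
satisfies $c/\N\scd X\scd c\N$ for some infinite $c$. Here
$c/\N=\bigcap_{n\ge1}[0,c/n)$ and $c\N=\bigcup_n[0,cn)$. Sets of the
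second kind are called \emph{singular}.

We may assume that $c=2^d$, and identify $c$ with the set $\Xi$ of
internal maps $d\to2$. For $A\subseteq\Ca$ let
$M_A=\{\xi\in\Xi:\xi\res\N\in A\}$. By \cite[\S5]{kr}, every singular set
is $\ecd$-equivalent to some $M_A$. The two problems posed there ask
whether singular sets exist, and if so whether they can be incomparable,
and which standard property of $A$ and $B$ expresses $M_A\ecd M_B$. We
use three facts from the same sections: $\Xi\ecd c\N$;
$M_{\{a\}}\ecd c/\N$ for each $a$; and $e\times\N\ecd e$ for every
infinite $e\in\aN$.

A \emph{joining} is a Borel probability measure on $(\Ca)^\N$ all of
whose one-coordinate marginals equal $\lambda$. For $A,B\subseteq\Ca$ put
\[
W(A,B)=\{z\in(\Ca)^\N:z_0\in A\text{ and }z_j\notin B\text{ for all }j\ge1\}.
\]

\begin{theorem}\label{singular}
{\rm(i)} For nonempty $A,B\subseteq\Ca$, we have $M_A\lcd M_B$ iff
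$W(A,B)$ is null for some joining. In that case $W(A,B)$ is disjoint from
the support of some joining.

{\rm(ii)} There are sets $A_I\subseteq\Ca$, for $I\subseteq\cont$, such
that $M_{A_I}\lcd M_{A_{I'}}$ iff $I\subseteq I'$. If
$\emptyset\ne I\ne\cont$, then $c/\N\scd M_{A_I}\scd c\N$. In particular,
there are $2^\cont$ pairwise incomparable singular CD cardinalities
between $c/\N$ and $c\N$.
\end{theorem}

\begin{proof}
(i) Let $\vartheta:M_A\to M_B$ be a CD injection. Its graph is a union of
fibres of $\tau_\cB$, for a countable algebra $\cB$ of internal subsets
of $\Xi\times\Xi$. Each of these fibres is the graph of an injection, so
by \Sat\ it is contained in a member of $\cB$ which is the graph of an
injection. Thus $\vartheta$ is covered by internal permutations
$\varphi_j$ of $\Xi$, $j\ge1$. Let $\varphi_0$ be the identity. The map
\begin{equation}\label{join}
\xi\longmapsto\bigl(\varphi_j(\xi)\res\N\bigr)_{j\in\N}
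\end{equation}
sends Loeb measure to a joining $\rho$. Its range is closed by \Sat, and
so contains the support of $\rho$. This range is disjoint from $W(A,B)$.

Conversely, let $W(A,B)$ be null for a joining $\rho$. We claim that
\eqref{join} has distribution $\rho$ for some internal permutations
$\varphi_j$, with $\varphi_0$ the identity. By \Sat, it suffices to
arrange this for the first $l$ bits of the first $l$ coordinates. Choose
internal maps $t_j:\Xi\to2^l$, $j<l$, with $t_0(\xi)=\xi\res l$, whose
joint distribution is infinitely close to the prescribed one. Each $t_j$
is equidistributed up to an infinitesimal error, so off a null set it
equals $\varphi_j(\xi)\res l$ for an internal permutation $\varphi_j$.
This proves the claim.

The set of $\xi\in M_A$ which no $\varphi_j$ sends into $M_B$ is Loeb
null. It is therefore contained in the intersection of a decreasing
sequence of internal sets $E_l$ with at most $2^{d-l}$ elements. Fix
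$b\in B$. By \Sat, some internal permutation sends each $E_l$ into
$\{\xi:\xi\res l=b\res l\}$, and so sends their intersection into $M_B$.
Add this permutation to the list, and send each $\xi\in M_A$ to
$(\varphi_j(\xi),j)$, for the least $j$ with $\varphi_j(\xi)\in M_B$.
This is a CD injection into $M_B\times\N$. Finally,
$M_B\times\N\lcd M_B$. Indeed, membership in $M_B$ does not depend on the
last $\lfloor d/2\rfloor$ bits, and on those bits we can use
$e\times\N\ecd e$ with $e=2^{\lfloor d/2\rfloor}$.

(ii) Let $K$ be the support of a joining $\rho$. It is perfect, since
$\rho$ has no atoms. Each set $\{(z,z')\in K^2:z_i=z'_j\}$ is closed and
$\rho\times\rho$-null, and hence nowhere dense in $K^2$. By Mycielski's
theorem \cite[19.1]{kec}, $K$ contains $\cont$ points $z$ whose sets of
coordinates $\{z_j:j\in\N\}$ are pairwise disjoint. Consequently, for any
set of fewer than $\cont$ reals, some point of $K$ has no coordinate in
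that set.

We now carry out a Bernstein construction. List in type $\cont$ all pairs
$(\iota,\rho)$, where $\iota<\cont$ and $\rho$ is a joining. At the step
$(\iota,\rho)$, choose a point in the support of $\rho$ none of whose
coordinates has been used before, and put all its coordinates into
$A_\iota$. The sets $A_\iota$ are nonempty and pairwise disjoint. Put
$A_I=\bigcup_{\iota\in I}A_\iota$.

If $I\subseteq I'$, then $M_{A_I}\subseteq M_{A_{I'}}$. If
$\iota\in I\setminus I'$, then $W(A_I,A_{I'})$ meets the support of every
joining, so $M_{A_I}\not\lcd M_{A_{I'}}$ by (i); the case $I'=\emptyset$
is trivial. Suppose now that $I\ne\emptyset$ and $\eta\notin I$. The sets
$M_{A_I}$ and $M_{A_\eta}$ are incomparable, and both lie between $c/\N$
and $c\N$. Hence both lie strictly between them. Finally, the power set
of $\cont$ contains $2^\cont$ sets which are pairwise incomparable under
inclusion.
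\end{proof}

\section{Final remarks and problems}

\noindent\textbf{Other universes.}
By Proposition~\ref{ch}, ZFC does not prove that an ultrafilter as in
Theorem~\ref{main} exists. Larger universes are not ruled out by this
argument. Does ZFC prove that some countably saturated universe has no
ergodic automorphisms of its infinite uniform Loeb spaces?

\head{Other ultrafilters.}
Our ultrafilter is specially constructed. Is it consistent that the
conclusion of Theorem~\ref{main}(i) holds for every nonprincipal
ultrafilter on $\N$?

\head{The Isomorphism Property.}
Corollary~\ref{cor}(iii) and Proposition~\ref{ch}(ii) show that ZFC does
not decide whether $\mathsf M_\N$ is Borel-measurably reducible to
equality in all nonprincipal ultrapowers over $\N$. The last question of
\cite{kr} asks this for universes with the Isomorphism Property. Our
arguments do not settle that case.

\end{document}
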